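\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{propo}{{\bf Proposition}}[section]
\newtheorem{coro}[propo]{{\bf Corollary}}
\newtheorem{lemma}[propo]{{\bf Lemma}}
\newtheorem{theor}[propo]{{\bf Theorem}}
\newenvironment{proof}{\par\noindent{\it Proof.}}{\hfill$\Box$\par\bigskip}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\g}{\mathfrak g}
\newcommand{\cc}{\mathfrak c}
\newcommand{\dd}{\mathfrak d}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Aone}{\mathbb A^1}
\newcommand{\ds}{\mathbin{\dot{+}}}

\begin{document}

\vspace*{1.0in}

\begin{center} FINITE LIE $A$-ALGEBRAS AND RESIDUALLY FINITE VARIETIES
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{abstract}
A Lie $A$-algebra is a Lie algebra with no non-abelian nilpotent subalgebra. In 1988 Premet and Semenov described these algebras over finite fields of characteristic $p>3$, and showed that they generate precisely the residually finite varieties. The purpose of this paper is to remove the restriction on the characteristic.
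\par
It is shown that a simple $A$-algebra over any finite field is three-dimensional over its centroid. From this we determine the semisimple $A$-algebras, and prove that every $A$-algebra $L$ over a finite field splits over its radical and satisfies $Z(L)\cap L^2=0$. We deduce that a variety of Lie rings, or of Lie algebras over any finite commutative ring, is residually finite if and only if it is generated by a finite $A$-algebra.
\par
No classification theorem for simple Lie algebras is used. The main tool is a congruence which implies, in particular, that the number of ad-nilpotent elements in a non-zero finite Lie algebra of characteristic $p$ is divisible by $p$.
\end{abstract}

\section{Introduction}

By an {\em $A$-algebra} we mean a Lie algebra in which every nilpotent subalgebra is abelian. The corresponding finite groups are the $A$-groups, whose Sylow subgroups are abelian. The simple $A$-groups can be read off from Walter's theorem \cite{wal}, and Ol'shanskii \cite{ol} proved that all groups in a variety are residually finite exactly when the variety is generated by a finite $A$-group. Solvable Lie $A$-algebras have been analysed by Towers \cite{tow}. For algebras over finite fields that need not be solvable, the principal known results are the following.

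\begin{theor}\label{t:ps}
Let $F$ be a finite field of characteristic $p>3$.
\begin{itemize}
\item[(i)] A finite $A$-algebra $L$ over $F$ satisfies $Z(L)\cap L^2=0$, and its radical is complemented by a direct sum of algebras $sl_2(K)$, where the $K$ are finite extensions of $F$.
\item[(ii)] A variety of Lie algebras over $F$ is residually finite if and only if it is generated by a finite $A$-algebra.
\end{itemize}
\end{theor}
\begin{proof} See Premet and Semenov \cite{ps}. \end{proof}

That residual finiteness forces finite generation has since been proved for a much wider class of algebras by Kearnes and Kwak \cite{kk}; see also the announcement \cite{kw}. The other half of (ii), that every finite $A$-algebra generates a residually finite variety, is of a different nature. By the criterion of Freese and McKenzie \cite{fm} it amounts to the equation $Z(L)\cap L^2=0$. For groups this comes from the transfer. For Lie algebras it is known over every field when $L$ is solvable \cite[Theorem 3.3]{tow}, but the general case requires control of the simple $A$-algebras. In \cite{ps} this is obtained from the theory of elements $c$ with $(\ad c)^2=0$, which needs $p>3$. As far as we know the cases $p=2,3$, where the simple Lie algebras have not been classified, have remained open. Our purpose is to settle them.

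For a field $K$ let $S(K)$ be the simple Lie algebra with basis $e,h,f$ and
$$[h,e]=e,\qquad [h,f]=-f,\qquad [e,f]=h.$$
It is isomorphic to $sl_2(K)$ unless $K$ has characteristic $2$.

\begin{theor}\label{t:main}
Let $F$ be any finite field.
\begin{itemize}
\item[(i)] The finite simple $A$-algebras over $F$ are the algebras $S(K)$, where $K$ is a finite extension of $F$.
\item[(ii)] Every finite $A$-algebra $L$ over $F$ splits over its radical and satisfies $Z(L)\cap L^2=0$.
\item[(iii)] Let $\Phi$ be a finite commutative ring or $\mathbb Z$. A variety of Lie algebras over $\Phi$ is residually finite if and only if it is generated by a finite $A$-algebra.
\end{itemize}
\end{theor}

The proof covers all characteristics and does not use Theorem \ref{t:ps}.

Section two contains elementary preliminaries. In section three we count tori in restricted Lie algebras, and deduce that a maximal ad-nilpotent subalgebra $U$ of a finite $A$-algebra is its own centraliser. Such a subalgebra plays the part of a Sylow subgroup. This is the only place where $\ell$-adic cohomology is needed.

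In section four we filter $L$ by the iterated annihilators of $U$, and deal with the case in which $N_L(U)/U$ is spanned by an operator of rank one on $U$. Section five shows that this case always occurs when $L$ is absolutely simple, which proves (i). Section six contains the proof of (ii) and the list of semisimple $A$-algebras; in characteristic $2$ these need not be perfect. The final section is devoted to (iii).

Throughout, $F$ is a finite field of characteristic $p$ with algebraic closure $k$. Algebras and modules over fields are finite-dimensional, except for members of varieties. We write $(\ad x)y=[x,y]$ and $L^2=[L,L]$, and denote the centre, centralisers and normalisers by $Z(L)$, $Z_L(B)$ and $N_L(B)$. An element $x$ is {\em nil} in $L$ if $\ad x$ is nilpotent on $L$, and a subalgebra is nil if its elements are. The semisimple part of an operator $y$ over $F$ or $k$ is $y_s$; it equals $y^{p^m}$ for a suitable $m\geq1$, and so is a derivation if $y$ is. The symbol $\oplus$ is used for direct sums of algebras and $\ds$ for direct sums of subspaces.

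\section{Preliminary results}

The linear span of a nilpotent subring is nilpotent, so the property of being an $A$-algebra depends only on the underlying Lie ring. We therefore also speak of $A$-rings. If $L$ is a finite Lie ring and $x\in L$, we write $L=L_0(x)\ds L_1(x)$ for the Fitting decomposition relative to $\ad x$. Recall that $L_0(x)$ is a subring which normalises $L_1(x)$. For algebras the following facts are familiar from \cite{ps} and \cite{tow}.

\begin{lemma}\label{l:basic}
Let $L$ be a finite $A$-ring and let $x\in L$.
\begin{itemize}
\item[(i)] Subrings, factor rings and finite direct sums of finite $A$-rings are $A$-rings.
\item[(ii)] If $x$ normalises an abelian subring $V$, $v\in V$ and $[x,[x,v]]=0$, then $[x,v]=0$.
\item[(iii)] If $N$ is an abelian ideal and $x$ acts nilpotently on $L/N$, then $L_1(x)$ is an ideal of $L$ contained in $N$. If $L_1(x)=0$ then $[x,N]=0$.
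\end{itemize}
\end{lemma}
\begin{proof}
(i) Only factor rings need comment. Let $B/I$ be a nilpotent subring of $L/I$, and let $H$ be a subring minimal subject to $H+I=B$. For $y\in H$ we have $H_1(y)\subseteq I$, so $H_0(y)=H$. By Engel's theorem for finite Lie rings $H$ is nilpotent. Hence $H$ and $B/I$ are abelian.

(ii) The subring generated by $x$ and $v$ is nilpotent.

(iii) As $L_1(x)\subseteq N$, it is normalised by both $L_0(x)$ and $L_1(x)$. The last assertion follows from (ii).
\end{proof}

\begin{lemma}\label{l:gen}
If $\sigma$ is a non-zero semisimple derivation of a simple Lie algebra $L$, then $\sigma L$ generates $L$.
\end{lemma}
\begin{proof}
We have $L=\ker\sigma\ds\sigma L$, and both summands normalise the subalgebra generated by $\sigma L$.
\end{proof}

We shall also need some well-known facts about dimension three.

\begin{lemma}\label{l:three}
Let $S$ be a three-dimensional simple Lie algebra over a finite field $K$ of characteristic $p$.
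\begin{itemize}
\item[(i)] Nilpotent subalgebras of $S$ have dimension at most one, and every two-dimensional subalgebra contains a non-zero nil element of $S$.
\item[(ii)] $S\cong S(K)$.
\item[(iii)] If $p$ is odd then $\Der S=\ad S$. If $p=2$ then $\Der S=\ad S\ds K(\ad e)^2\ds K(\ad f)^2$, and $[(\ad e)^2,(\ad f)^2]=\ad h$ commutes with $(\ad e)^2$ and $(\ad f)^2$.
\item[(iv)] If $E$ is a Lie ring with a central ideal $N$ such that $E/N\cong S$, then $N\cap E^2=0$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The product $\Lambda^2S\to S$ is onto and so bijective. Thus independent elements never commute. A two-dimensional subalgebra therefore has a basis with $[y,x]=x$. Then $\ad x$ is nilpotent on this subalgebra and has trace zero on $S$, so $x$ is nil.

(ii) The characteristic polynomial of $\ad x$ is $t^3+Q(x)t$ for a ternary quadratic form $Q$, so there is a nil element $e\neq0$. By (i), $\ad e$ has a single Jordan block. Choose $f$ with $[e,[e,f]]=-e$ and put $h=[e,f]$. The Jacobi identity gives $[h,f]=-f+\beta e$ with $\beta\in K$. Replacing $f$ by $f+\lambda h+\mu e$ replaces $\beta$ by $\beta+2\mu+\lambda^2$, which can be made zero.

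(iii) Give $e,h,f$ the degrees $1,0,-1$. This grades $\Der S$. A component whose degree is not divisible by $p$ lies in $[\ad h,\Der S]\subseteq\ad S$, and the component of degree zero is easily seen to be $K\ad h$. When $p=2$ the components of degree $\pm2$ are spanned by $(\ad e)^2$ and $(\ad f)^2$. The relations are checked on the basis.

(iv) It is enough that $H_2(S,\Fp)=0$, where $S$ is regarded as an $\Fp$-algebra. Now $S\otimes_{\Fp}k$ is a direct sum of copies of $S(k)$. Each has $H_1=H_2=0$, because $\Lambda^2S(k)\to S(k)$ is bijective, and the K\"unneth formula applies.
\end{proof}

\section{The existence of nil elements}

Over an algebraically closed field every non-zero Lie algebra has a non-zero nil element, by a theorem of Benkart and Isaacs \cite{bi}. Over a finite field we shall produce such elements by counting. The first lemma uses the method of Esnault \cite{esn}.

Besides the standard properties of $\ell$-adic cohomology \cite{mil}, we need Deligne's integrality theorem \cite[Th\'eor\`eme 5.2.2]{del}: {\em if $Y$ is a separated scheme of finite type over $\mathbb F_q$, the eigenvalues of the geometric Frobenius on $H^i_c(Y)=H^i_c(Y\otimes k,\mathbb Q_\ell)$ are algebraic integers, and they are divisible by $q$ if $i>\dim Y$.}

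\begin{lemma}\label{l:lines}
Let $X$ be a smooth affine scheme of finite type over $\Fp$. Suppose that, for each algebraically closed field $\Omega\supseteq k$, every point of $X(\Omega)$ is in the image of a non-constant morphism $\Aone_\Omega\to X_\Omega$. Then $p$ divides $|X(\Fp)|$.
\end{lemma}
\begin{proof}
By the trace formula it suffices to show that the Frobenius eigenvalues on each $H^i_c(X)$ are divisible by $p$. In proving this we may replace $\Fp$ by any finite extension $\mathbb F_q$, and $p$ by $q$. So we may assume that $X$ is geometrically irreducible, of dimension $d\geq1$.

Apply the hypothesis to the geometric generic point. This yields an irreducible variety $H'$ over $k$ and a morphism $g:H'\times\Aone\to X_k$ such that $g(-,0)$ is dominant and quasi-finite, and $g(a,\lambda)\neq g(a,0)$ for some $a,\lambda$. Take a regular function on $X_k$ which vanishes at $g(a,0)$ but not at $g(a,\lambda)$, pull it back along $g(-,0)$, and let $H$ be a component of its zero set containing $a$. The closure of $g(H\times\Aone)$ is irreducible and properly contains that of $g(H\times0)$, which has dimension $d-1$. After shrinking $H$ and enlarging $q$, we thus have a dominant morphism $g:Y=H\times\Aone\to X$ of smooth $d$-dimensional varieties over $\mathbb F_q$.

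Choose a dense open $X'\subseteq X$ over which $Y'=g^{-1}(X')$ is finite and flat. The Poincar\'e duals of the pull-back maps form a Frobenius-equivariant commutative square
$$\begin{array}{ccc} H^i_c(Y')&\longrightarrow&H^i_c(Y)\\ \downarrow&&\downarrow\\ H^i_c(X')&\longrightarrow&H^i_c(X),\end{array}$$
in which the left arrow is onto. So the image of the bottom arrow is a subquotient of $H^i_c(Y)=H^{i-2}_c(H)(-1)$, where all eigenvalues are divisible by $q$. Its cokernel embeds in $H^i_c(X\setminus X')$, where the same is true if $i\geq d$. Finally, $H^i_c(X)=0$ for $i<d$, since $X$ is smooth and affine.
\end{proof}

Let $\g$ be a restricted Lie algebra over $\Fp$ (see \cite{sf}). A {\em torus} is an abelian restricted Lie algebra with injective $p$-map. The semisimple elements of $Z(\g)$ form a torus, which we denote by $T(\g)$. If $V$ is a restricted $\g$-module, $\g_v$ denotes the annihilator of $v\in V$, and $V^T$ the subspace annihilated by $T\subseteq\g$.

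In the next proof the smoothness is due to Farnsteiner and Voigt \cite{fv}, and the curves come from Winter's toral switching \cite{win}. We include both arguments, as they are short.

\begin{lemma}\label{l:tori}
Suppose that $T(\g)=0$. Let $V$ be a restricted $\g$-module, $T$ a non-zero torus over $\Fp$ and $j$ an integer. Then the number of injective restricted homomorphisms $\phi:T\to\g$ with $\dim V^{\phi(T)}=j$ is divisible by $p$.
\end{lemma}
\begin{proof}
The restricted homomorphisms $T\to\g$ are the rational points of an affine $\Fp$-scheme $M$. Since $T\otimes k$ has a basis of toral elements, $M_k$ is the scheme of commuting tuples $(t_1,\ldots,t_r)$ with $t_i^{[p]}=t_i$, where $r=\dim T$.

To see that $M$ is smooth, let $I$ be an ideal of square zero in a commutative $k$-algebra $R$, and take such a tuple in $\g\otimes R/I$. Lift $t_1$ to $x\in\g\otimes R$. Then $x^{[p]}-x$ lies in $\g\otimes I$, commutes with $x$ and has zero $p$-th power. Hence $t_1'=x^{[p]}$ is a toral lift of $t_1$. The projection $1-(\ad t_1')^{p-1}$ moves lifts of the other $t_i$ into the centraliser of $t_1'$, where the process can be repeated.

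The multiplicities of the weights of $(t_1,\ldots,t_r)$ on a restricted module are ranks of idempotents, and so are locally constant on $M_k$. Applying this to $V$ and to a faithful restricted module, we see that the conditions on $\phi$ define an open and closed subscheme $X$ of $M$.

Let $(t_1,\ldots,t_r)\in X(\Omega)$. The $p$-map is nilpotent on $Z(\g)\otimes\Omega$, so $t_1$ is not central. Hence there is a vector $e\neq0$ in $\g\otimes\Omega$ with $[t_i,e]=\alpha_ie$, where the $\alpha_i\in\Fp$ are not all zero. The span $A'$ of $e^{[p]},e^{[p]^2},\ldots$ is centralised by the $t_i$. Let $\pi$ be the projection of the abelian algebra $A=\Omega e\ds A'$ onto $\Omega e$. For $w\in A$ the elements $t_i+\alpha_iw$ commute, and Jacobson's formula gives
$$(t_i+\alpha_iw)^{[p]}=t_i+\alpha_i(w^{[p]}+\pi w).$$
They are therefore toral whenever $w$ is in the kernel of the homomorphism of algebraic groups $A\to A'$, $w\mapsto w-\pi w-w^{[p]}$. This kernel is unipotent of positive dimension, so it contains a copy of $\mathbb G_a$. Lemma \ref{l:lines} now applies to $X$.
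\end{proof}

\begin{theor}\label{t:count}
Let $\g$ be a restricted Lie algebra over $\Fp$ and let $V\neq0$ be a restricted module with $T(\g)V=0$. Then the number of $v\in V$ with $T(\g_v)=T(\g)$ is divisible by $p$. In particular, some $v\neq0$ has this property.
\end{theor}
\begin{proof}
If $Z$ is a central torus of a restricted algebra $\dd$, then $T(\dd/Z)=T(\dd)/Z$, because a semisimple element $s$ with $(\ad s)^2=0$ is central. So we may assume that $T(\g)=0$.

For a torus $T$ let $\mu(T)$ be the value $\mu(0,T)$ of the M\"obius function of its lattice of subtori. We use the standard properties of $\mu$ in \cite[Sections 3.9, 3.10]{sta}. The $p$-map makes $T$ a module over a polynomial ring in one variable over $\Fp$, and the subtori are the submodules. Thus $\mu(T)=0$ unless this module is semisimple. In the semisimple case $\Aut T=\prod GL(m_i,q_i)$ and $\mu(T)=\pm\prod q_i^{m_i(m_i-1)/2}$, where the $m_i$ are the multiplicities of the simple summands and the $q_i$ their orders. In all cases, then, $\mu(T)/|\Aut T|$ has denominator prime to $p$.

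Let $W$ be any restricted $\g$-module, and sort the non-zero tori $T\subseteq\g$ by isomorphism type and by $\dim W^T$. By Lemma \ref{l:tori} the size of each class is a multiple of $p$ divided by $|\Aut T|$. Hence
\begin{equation}\label{e:sum}
\sum_{T\subseteq\g}\mu(T)\,|W^T|\equiv|W|\pmod p.
\end{equation}

For any restricted algebra $\dd$ put $m(\dd)=\sum_{T\subseteq\dd}\mu(T)$. If $T(\dd)=0$ then $m(\dd)\equiv1\pmod p$, by (\ref{e:sum}) for $\dd$ with $W=0$. If $T(\dd)\neq0$ then $m(\dd)=0$: for each torus $T'\supseteq T(\dd)$, Weisner's theorem says that the sum of $\mu(T)$ over those $T$ with $T+T(\dd)=T'$ is zero. Consequently
$$|\{v\in V:T(\g_v)=0\}|\equiv\sum_{v\in V}m(\g_v)=\sum_{T\subseteq\g}\mu(T)\,|V^T|\equiv|V|\equiv0\pmod p.$$
\end{proof}

Restricted algebras over $F$ may be regarded as algebras over $\Fp$, so the theorem applies to them too. We shall use it in the following form.

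\begin{coro}\label{c:extend}
Let $L$ be a Lie algebra over $F$, let $A$ be an abelian subalgebra containing $Z(L)$, and put $\cc=\{\delta\in\Der L:\delta A=0\}$.
\begin{itemize}
\item[(i)] If $Z_L(A)\neq A$, there is an $x\in Z_L(A)\setminus A$ with $(\ad x)_s\in T(\cc)$.
\item[(ii)] If $A$ is nil, then no non-zero semisimple derivation of $L$ vanishes on $Z_L(A)$, and $T(\cc)=0$.
\end{itemize}
\end{coro}
\begin{proof}
Let $z\in T(\cc)$ and $x\in Z_L(A)$. Then $\ad x\in\cc$, so $\ad(zx)=[z,\ad x]=0$ and $zx\in A$. Thus $z^2x=0$, and so $zx=0$. Hence $T(\cc)$ vanishes on $Z_L(A)$.

(i) Theorem \ref{t:count}, applied to $Z_L(A)/A$, gives $v=x+A\neq0$ with $T(\cc_v)=T(\cc)$. For $\delta\in\cc_v$ we have $[\ad x,[\ad x,\delta]]=-\ad[x,\delta x]=0$. So $(\ad x)^p$ is a central element of $\cc_v$, whence $(\ad x)_s\in T(\cc_v)$.

(ii) If $\sigma$ is a semisimple derivation vanishing on $Z_L(A)$, then $\sigma L$ is $A$-invariant and meets $Z_L(A)$ trivially. By Engel's theorem $\sigma L=0$.
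\end{proof}

\begin{coro}\label{c:sylow}
Let $L$ be a non-zero Lie algebra over $F$.
\begin{itemize}
\item[(i)] The number of nil elements of $L$ is divisible by $p$.
\item[(ii)] If $L$ is an $A$-algebra and $U$ is a maximal nil subalgebra, then $Z_L(U)=U$, and no non-zero semisimple derivation of $L$ vanishes on $U$.
\end{itemize}
\end{coro}
\begin{proof}
(i) The nil elements form a union of cosets of $Z(L)$, so we may assume that $Z(L)=0$. Then $\g=\Der L$ has zero centre. Now $T(\g_x)$ contains $(\ad x)_s$, and is zero when $x$ is nil, by Corollary \ref{c:extend}(ii). Apply Theorem \ref{t:count} with $V=L$.

(ii) The subalgebra $U$ is nilpotent, hence abelian, and it contains $Z(L)$. If $Z_L(U)\neq U$, Corollary \ref{c:extend} gives a nil element $x\in Z_L(U)\setminus U$, and $U+Fx$ is a larger nil subalgebra. The last assertion is Corollary \ref{c:extend}(ii).
\end{proof}

\section{The filtration defined by a nil subalgebra}

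In this section and the next, $L$ is a non-zero $A$-algebra over $F$ and $U$ is a nil subalgebra {\em of the largest possible dimension}. By Corollary \ref{c:sylow}, every nil subalgebra of this dimension is self-centralising. Put
$$U_{-2}=0,\qquad U_i=\{x\in L:[x,U]\subseteq U_{i-1}\},\qquad G_i=U_i/U_{i-1}\qquad(i\geq-1).$$
Then $U_{-1}=U$ and $U_0=N_L(U)$, and by Engel's theorem the $U_i$ increase strictly until they reach $L$. For $i\geq0$ we identify $x+U_{i-1}\in G_i$ with the symmetric multilinear map
$$U\times\cdots\times U\to U,\qquad (a_0,\ldots,a_i)\mapsto[\ldots[[x,a_0],a_1],\ldots,a_i].$$
In particular $G_0$ is a subalgebra of $gl(U)$, and is an $A$-algebra. Fixing all but one of the arguments of an element of $G_i$ gives an element of $G_0$. A derivation $\delta$ preserving $U$ preserves every $U_i$, and acts on $G_i$ through the natural action of $\delta|_U$ on multilinear maps. By Lemma \ref{l:basic}(ii),
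\begin{equation}\label{e:star}
\ker y^2=\ker y\quad\hbox{for all }y\in G_0.
\end{equation}
So if $y\in G_0$ is nilpotent on an invariant subspace of $U\otimes k$, it is zero there.

When $\dim U=1$ we are in the setting of Benkart, Isaacs and Osborn \cite{bio}, who studied Lie algebras with a self-centralising nil element. The computations below are of a similar kind.

\begin{propo}\label{p:rankone}
Suppose that $G_0$ is spanned by an operator of rank one.
\begin{itemize}
\item[(i)] If $L$ is simple then $\dim L=3$.
\item[(ii)] If $\dim U=1$ then $L$ is two-dimensional non-abelian or three-dimensional simple.
\end{itemize}
\end{propo}
\begin{proof}
By (\ref{e:star}), $U=Fe\ds U'$, where $Fe$ is the image of the operator and $U'$ is its kernel. For $i\geq0$ the elements of $G_i$ take values in $Fe$ and vanish when any argument is in $U'$. So $\dim G_i\leq1$.

Let $s\geq0$ be least with $U_s=L$. Choose $e_s$ with $(\ad e)^{s+1}e_s=e$, and put $e_i=(\ad e)^{s-i}e_s$ and $h=e_0$. Then $e_{-1}=e$, $[h,e]=-e$, $[h,U']=0$, and $\ad h$ acts on $G_i$ as the scalar $i$ for $i\geq0$. Let $V_i$ be the span of $e_{-1},\ldots,e_i$, so that $U_i=V_i\ds U'$. For $i<s$ we have $V_i=U_i\cap[e,L]$, which is normalised by $U_0$, since $Fe$ is.

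\medskip
{\em Step 1: $s\leq p$, and $s<p$ if $U'=0$.} Suppose not. Then $U_0$ normalises $V_p$. Put $D=(\ad e)^p$ and $\Delta=(\ad h)^p-\ad h$. The derivation $\Delta$ kills $e$, so it commutes with $\ad e$, and its restriction to the cyclic space $V_p$ is a polynomial in $\ad e$ without constant term. It also commutes with $\ad h$, while $[\ad h,(\ad e)^j]=-j(\ad e)^j$. Hence $\Delta$ is a scalar multiple of $D$ on $V_p$. Replacing $h$ by $h+\lambda e$ replaces $\Delta$ by $\Delta+\lambda^pD$. So in this step we may assume that $\Delta V_p=0$, that is, that $\ad h$ is diagonalisable on $V_p$.

The centraliser of $h$ in $V_p$ is now two-dimensional, say $Fh\ds Fy$, and its centraliser in $V_{p-1}$ is $Fh$. If $u\in U'$ then $[u,y]$ lies in $V_{p-1}$ and commutes with $h$, so $[u,y]\in Fh$. Thus $u,y,h$ span a nilpotent subalgebra, and $[u,y]=0$. It follows that the abelian subalgebra $A=U'\ds Fh$, which contains $Z(L)$, is not self-centralising.

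Let $\cc$ be the algebra of derivations vanishing on $A$. It contains $D$ and has $\ad h$ in its centre, so $t=(\ad h)_s\in T(\cc)$. Any $z\in T(\cc)$ preserves the $(-1)$-eigenspace of $\ad h$ in $\ker D=V_{p-2}\ds U'$, and this eigenspace is $Fe$. So $z+\gamma t$ vanishes on $U$ for some $\gamma\in F$, and is zero by Corollary \ref{c:sylow}(ii). Hence $T(\cc)=Ft$.

By Corollary \ref{c:extend}(i) there is an $x\in Z_L(A)\setminus A$ with $(\ad x)_s\in Ft$. Subtracting a multiple of $h$, we may take $x$ to be nil. Then $U'\ds Fx$ is a nil subalgebra of dimension $\dim U$ which is centralised by $h$ but does not contain it. This is a contradiction.

\medskip
{\em Step 2: if $p$ is odd then $s\leq1$.} Suppose that $2\leq s\leq p$. As $(\ad e)^{s+2}=0$, the Leibniz rule gives
$$0=(\ad e)^{s+2}[e_1,e_s]=(s+2)[h,e]+\binom{s+2}{2}[e,h]=\frac{(s+2)(s-1)}{2}\,e.$$
So $s=p-2$ and $p\geq5$. Now $\ad h$ is diagonalisable, with kernel $Fh\ds U'$ and a one-dimensional eigenspace for each non-zero element of $\Fp$. The nil subalgebra $U'$ preserves these eigenspaces, and is therefore central. Choose $e_s$ afresh to be an eigenvector. This alters $h$ only by an element of $U'$, and gives $[h,e_i]=ie_i$ for all $i$. In particular $[e_1,e_{p-2}]=ce$ for some $c\in F$.

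For $\lambda\in F$ put $\theta=\sum_{j<p}\lambda^j(\ad e)^j/j!$. Direct calculation shows that $[h+\lambda e,\theta e_i]=i\,\theta e_i$. In the expansion of $[\theta e_1,\theta e_{p-2}]$ the terms of degree less than $p$ in $\lambda$ add up to $\theta[e_1,e_{p-2}]=ce$. Hence, by Wilson's theorem,
$$[\theta e_1,\theta e_{p-2}]=ce+\lambda^p\left(\frac{[h,e]}{(p-1)!}+\frac{[e,h]}{2\,(p-2)!}\right)=\left(c+\tfrac32\lambda^p\right)e.$$
Choose $\lambda$ to make this zero, and put $x=\theta e_1$. Then $\ad x$ maps the $i$-eigenspace of $\ad(h+\lambda e)$ into the $(i+1)$-eigenspace for each $i\in\Fp$, and kills the $1$-eigenspace $Fx$. So $(\ad x)^p=0$. Thus $U'\ds Fx$ is a nil subalgebra of dimension $\dim U$ which is centralised by $\theta e_{p-2}$ but does not contain it, again a contradiction.

\medskip
We have shown that either $s\leq1$, or $p=s=2$ and $U'\neq0$. In each case the image of $t=(\ad h)_s$ is spanned by $e$ and at most one further eigenvector $f$, with eigenvalue $1$. As $[e,f]\in\ker t$ normalises $tL$, the subalgebra generated by $tL$ has dimension at most three. So (i) follows from Lemma \ref{l:gen}. If $\dim U=1$ then either $s=0$ and $L=Fe\ds Fh$, or $s=1$ and $L$ is three-dimensional and perfect, hence simple. This is (ii).
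\end{proof}

\begin{coro}\label{c:small}
If the nil subalgebras of a non-zero $A$-algebra $L$ over $F$ have dimension at most one, then $L$ is one-dimensional, two-dimensional non-abelian, or isomorphic to $S(F)$.
\end{coro}
\begin{proof}
Here $\dim U=1$, and either $L=U$ or $G_0=gl(U)$.
\end{proof}

\section{Simple Lie $A$-algebras}

We keep the notation of the last section. In the next two lemmas we assume that $L\otimes k$ is simple. Then $U$ is not an ideal, so $G_1\neq0$. We regard $\phi\in G_1$ as a linear map $U\to G_0$ satisfying
\begin{equation}\label{e:sym}
\phi(a)b=\phi(b)a\qquad(a,b\in U).
\end{equation}

\begin{lemma}\label{l:blocks}
Let $U\otimes k=W\ds W'$, where $W$ and $W'$ are $G_0$-invariant. If $y,y'\in G_0\otimes k$ satisfy $yW'=0$ and $y'W=0$, then $y$ or $y'$ is a nilpotent operator.
\end{lemma}
\begin{proof}
Lift $y$ to $x\in U_0\otimes k$ and put $\sigma=(\ad x)_s$. As $y$ commutes with $y'$ and $\sigma$ is semisimple, $y'$ has a lift $x'$ with $\sigma x'=0$. Then $\sigma'=(\ad x')_s$ commutes with $\sigma$. These derivations restrict to $y_s$ and $y'_s$ on $U\otimes k$.

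Let $\psi\in G_i\otimes k$, where $i\geq0$. The value of $\psi$ lies in $W$ if any argument does, and similarly for $W'$. So $\psi$ is the sum of a multilinear map involving only $W$ and one involving only $W'$. Maps of the first kind are killed by $y'_s$, and maps of the second kind by $y_s$. Hence $\sigma\sigma'$ is zero on every $G_i\otimes k$ with $i\geq0$, and clearly also on $U\otimes k$. Being semisimple, it is zero. By Lemma \ref{l:gen}, $\sigma=0$ or $\sigma'=0$.
\end{proof}

\begin{lemma}\label{l:V}
There is a $G_0$-invariant decomposition $U=V\ds U'$ such that
\begin{itemize}
\item[(i)] $\phi(a)U'=0$ for all $\phi\in G_1$ and $a\in U$, so that $G_1$ embeds in $\Hom(V,G_0)$;
\item[(ii)] $G_0$ acts faithfully on $V$;
\item[(iii)] every non-zero nil element of the Lie algebra $G_0$ is invertible on $V$; and
\item[(iv)] $G_0$ is one-dimensional, two-dimensional non-abelian, or isomorphic to $S(F)$.
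\end{itemize}
\end{lemma}
\begin{proof}
If $y$ is nil in $G_0$ then $y_s$ is a power of $y$ commuting with $G_0$. These operators $y_s$ therefore commute with each other, and $U\otimes k$ is the direct sum of their common eigenspaces $W_1,\ldots,W_r$, each of which is $G_0$-invariant.

Let $J\neq0$ be the span of all $\phi(a)$ with $\phi\in G_1$, $a\in U$. If $a\in W_i$, $b\in W_j$ and $i\neq j$, then $\phi(a)b\in W_i\cap W_j=0$, by (\ref{e:sym}). So $J\otimes k$ contains the $r$ diagonal blocks of each of its elements. By (\ref{e:star}), a non-zero block of an element of $J$ is not nilpotent. Lemma \ref{l:blocks} now shows that $J$ acts non-trivially on exactly one $W_i$. This $W_i$ and the sum of the others are then stable under the Galois group of $k/F$. Write them as $V\otimes k$ and $U'\otimes k$. This gives (i).

If $y'\in G_0$ kills $V$, apply Lemma \ref{l:blocks} with $0\neq y\in J$. We find that $y'$ is nilpotent, and so zero, which is (ii).

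A nil element $y$ of $G_0$ has a single eigenvalue $\chi(y)\in F$ on $V$. By (ii) and (\ref{e:star}), $\chi(y)=0$ only if $y=0$, which is (iii). Finally, a nil subalgebra of $G_0$ is abelian, so $\chi$ is linear and injective on it. Hence (iv) follows from Corollary \ref{c:small}, applied to $G_0$.
\end{proof}

We can now prove the first part of Theorem \ref{t:main}.

\begin{theor}\label{t:simple}
A simple Lie algebra $L$ over $F$ is an $A$-algebra if and only if $L\cong S(K)$ for a finite extension $K$ of $F$.
\end{theor}
\begin{proof}
The algebras $S(K)$ are $A$-algebras by Lemma \ref{l:three}(i). For the converse we replace $F$ by the centroid of $L$, so that $L\otimes k$ is simple. We must show that $\dim L=3$.

If $G_0=Fy$, take $0\neq\phi\in G_1$. By (\ref{e:sym}), $y$ kills the hyperplane $\ker\phi$. So $y$ has rank one, and Proposition \ref{p:rankone}(i) gives the result.

Suppose then that $\dim G_0>1$; we seek a contradiction. Take $V$ as in Lemma \ref{l:V}, and regard $G_0$ as a subalgebra of $gl(V)$ and $G_1$ as a submodule of $\Hom(V,G_0)$. There are $h,n\in G_0$ with $[h,n]=n\neq0$ and $n$ nil in $G_0$. As $n$ is invertible on $V$ and nilpotent on $G_0$, it is invertible on $G_1$. On any module where $n$ is invertible we have $n^{-1}hn=h+1$, and taking traces shows that $p$ divides the dimension. This applies to $G_1$ and to every submodule of $V\otimes k$. Since $\dim G_0\leq3$, there are three cases.

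\medskip
{\em Case 1: $\dim V>\dim G_0$.} Let $0\neq\phi\in G_1$. Its kernel in $V$ is non-zero, and is annihilated by $\phi(V)$, by (\ref{e:sym}). The annihilator of this kernel is a subalgebra containing no non-zero nil element of $G_0$, so it has dimension at most one, by Lemma \ref{l:three}(i). Thus $\phi(V)=Fy$, and $y$ has rank one. As $y$ is not a nilpotent operator, its trace is non-zero. So $G_0$ is not perfect, and $G_0=Fy\ds Fn$. But then $n$ is a multiple of $[y,n]$, which has rank at most $2<\dim V$, a contradiction.

\medskip
{\em Case 2: $p=\dim V=\dim G_0=3$.} Here $G_0\cong sl_2(F)$ and $V\otimes k$ is irreducible. For $y\in G_0\otimes k$ the operator $y^3-y^{[3]}$ is therefore a scalar, depending semilinearly on $y$. The set $P$ on which it vanishes is a subspace defined over $F$, of codimension at most one. It contains no non-zero nil element of $G_0$, as such an element is invertible and has $y^{[3]}=0$. So $P$ is a plane, and by Lemma \ref{l:three}(i) it is not a subalgebra. Since $y^{[3]}\in ky$ for all $y\in sl_2(k)$, every $y$ which is singular on $V\otimes k$ lies in $P$. Hence a subalgebra of $G_0\otimes k$ consisting of singular operators has dimension at most one.

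As $\dim G_1\geq3$, the determinant of $\phi:V\otimes k\to G_0\otimes k$ vanishes for some non-zero $\phi\in G_1\otimes k$. As in Case 1, the image of $\phi$ is spanned by an operator $y$ of rank one. This has trace zero, so $y^2=0$, and $y$ is a nilpotent element of $sl_2(k)$. But then $[y,G_0\otimes k]$ is a two-dimensional subalgebra whose elements have rank at most two, a contradiction.

\medskip
{\em Case 3: $p=\dim V=2$.} The elements of trace zero in $G_0$ have scalar squares, so they form a nil subalgebra of $G_0$. This must be $Fn$, and so $G_0=Fh\ds Fn$. Scale $n$ so that $n^2=1$ on $V$. The operator $h^2+h$ commutes with $G_0$, so it is a scalar on $V$, and replacing $h$ by $h+\lambda n$ adds $\lambda^2$ to it. We may therefore assume that $h^2=h$ on $V$. Then $V$ has a basis $a,a'$ with
$$ha=0,\qquad ha'=a',\qquad na=a',\qquad na'=a.$$
The maps $V\to G_0$ satisfying (\ref{e:sym}) are given by $a\mapsto\alpha h$, $a'\mapsto\beta h+\alpha n$, where $\alpha,\beta\in F$. As $\dim G_1$ is even, all of them lie in $G_1$. Let $\phi\in G_1$ be the one with $\phi(a)=h$ and $\phi(a')=n$. One checks that $h\cdot\phi=0$. Also $G_0U'=0$, by Lemma \ref{l:V}(i).

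Let $\tau=(\ad x)_s$, where $x\in U_0$ is a lift of $n$. Then $\tau$ acts as $1$ on $V$ and $G_1$, and as $0$ on $U'$ and $G_0$. Choose a lift $b\in U_1$ of $\phi$ with $\tau b=b$. The elements $[b,a]$ and $w=[b,a']$ are lifts of $h$ and $n$. The image of $c=(\ad b)^2a$ in $G_1$ is $h\cdot\phi=0$, so $c\in U_0$. Moreover $\tau c=c$, so $c\in V$; say $c=\gamma a+\gamma'a'$. Applying the derivation $(\ad b)^2$ to $[a',a]=0$ gives $[[b,w],a]=[a',c]=0$.

Now put $b'=b+\lambda w+\mu a'$. Since $p=2$,
$$(\ad b')^2=(\ad b)^2+\lambda^2(\ad w)^2+\mu^2(\ad a')^2+\ad\bigl(\lambda[b,w]+\mu w+\lambda\mu[w,a']\bigr),$$
and therefore
$$(\ad b')^2a=(\gamma+\lambda^2)a+(\gamma'+\mu)a'.$$
Choose $\lambda,\mu\in F$ to make this zero. Then $[b',a]=[b,a]+\lambda a'$ is non-zero and commutes with $b'$. It also commutes with $a$, because $ha=0$. So $a$ and $b'$ generate a non-abelian nilpotent subalgebra, which is the final contradiction.
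\end{proof}

\section{Decomposition results}

First we extend \cite[Theorem 3.3]{tow} to all finite $A$-rings. The opening reduction follows the proof given there.

\begin{theor}\label{t:centre}
Let $L$ be a finite $A$-ring. Then $Z(L)\cap L^2=0$.
\end{theor}
\begin{proof}
Take a counter-example of least order, and $0\neq z\in Z(L)\cap L^2$. By minimality every non-zero ideal contains $z$. Let $N$ be a maximal ideal. Since $Z(N)\cap N^2=0$, we have $z\notin N^2$, so $N$ is abelian. The ring $L/N$ has prime order or is isomorphic to some $S(K)$, by Theorem \ref{t:simple}. In either case some $x\notin N$ acts nilpotently on $L/N$. The ideal $L_1(x)$ does not contain $z$, so $[x,N]=0$, by Lemma \ref{l:basic}(iii). Thus the ideal $Z_L(N)$ properly contains $N$, and $N$ is central. If $L/N$ has prime order then $L$ is abelian. Otherwise $z\in N\cap L^2=0$, by Lemma \ref{l:three}(iv). Both are contradictions.
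\end{proof}

\begin{lemma}\label{l:minimal}
A non-abelian minimal ideal $I$ of an $A$-algebra over $F$ is isomorphic to $S(K)$ for a finite extension $K$ of $F$.
\end{lemma}
\begin{proof}
By Block's theorem \cite{blo}, $I\cong S\otimes F[X_1,\ldots,X_m]/(X_1^p,\ldots,X_m^p)$ with $S$ simple and $m\geq0$. By Theorem \ref{t:simple}, $S\cong S(K)$. If $m>0$ then $e\otimes1$ acts nilpotently and non-trivially on the abelian subalgebra $S\otimes(X_1\cdots X_m)^{p-1}$, contrary to Lemma \ref{l:basic}(ii).
\end{proof}

Next we list the semisimple $A$-algebras. We identify $S(K)$ with its algebra of inner derivations. Note that $F$-derivations of $S(K)$ are $K$-linear, since the centroid $K$ has no non-zero derivations.

\begin{theor}\label{t:ss}
The semisimple $A$-algebras over $F$ are, up to isomorphism, precisely the $F$-subalgebras $L$ with
$$\bigoplus_{i=1}^rS(K_i)\ \subseteq\ L\ \subseteq\ \bigoplus_{i=1}^r\bigl(S(K_i)+K_id_i\bigr),$$
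where the $K_i$ are finite extensions of $F$ and $d_i\in\Der S(K_i)$. If $p$ is odd then $L=\bigoplus S(K_i)$.
\end{theor}
\begin{proof}
Let $L$ be a semisimple $A$-algebra. Its socle is $\bigoplus S(K_i)$, by Lemma \ref{l:minimal}, so $L$ embeds in $\bigoplus\Der S(K_i)$. For odd $p$, Lemma \ref{l:three}(iii) shows that $L$ is its socle. For $p=2$ it shows that any two $K_i$-independent elements of $K_i(\ad e)^2+K_i(\ad f)^2$ generate a non-abelian nilpotent algebra. The image of $L$ in $\Der S(K_i)$ is an $A$-algebra containing $S(K_i)$, so it lies in $S(K_i)+K_id_i$ for some $d_i$.

Conversely, any such $L$ is semisimple. A nilpotent $K$-subalgebra of $S(K)+Kd$ has dimension at most two, by Lemma \ref{l:three}(i), and so is abelian. Hence $L$ is an $A$-algebra.
\end{proof}

\begin{theor}\label{t:levi}
Every $A$-algebra $L$ over $F$ splits over its radical $R$.
\end{theor}
\begin{proof}
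If $R$ properly contains a non-zero ideal $M$ of $L$, then by induction on the dimension $R/M$ has a complement $B/M$ in $L/M$, and $B$ splits over its radical $M$. So we may assume that $R$ is a minimal ideal. If $R$ is central, Theorem \ref{t:centre} provides a complementary subspace containing $L^2$, and this is a subalgebra. Suppose that $R$ is not central, and let $E/R$ be the socle of $L/R$.

We claim that there are an ideal $I$ with $I\cap R=0$ and an element $x$ which acts nilpotently on $L/(R+I)$ but does not centralise $R$. If $[E,R]\neq0$, some summand $S(K)$ of $E/R$ acts faithfully on $R$; take $I=0$ and let $x$ be a lift of $e\in S(K)$. If $[E,R]=0$, take $I=E^2$. Then $E=R\oplus I$ by Theorem \ref{t:centre}, and $L/E$ is abelian by Theorem \ref{t:ss}, so any $x\notin Z_L(R)$ will do.

By Lemma \ref{l:basic}(iii), the Fitting one-component of $x$ in $L/I$ is $(R+I)/I$. The inverse image of the null component is then a complement to $R$.
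\end{proof}

\begin{coro}\label{c:closed}
Let $L$ be an $A$-algebra over an algebraically closed field of characteristic $p>0$. Then $Z(L)\cap L^2=0$ and $L$ splits over its radical. If $L$ is simple, it is three-dimensional.
\end{coro}
\begin{proof}
In each dimension these are first-order statements about the field, so we may assume that the field is $k$. Then $L=M\otimes_Fk$ for some finite $F$, and $M\subseteq L$ is an $A$-algebra. The centre, derived algebra and radical commute with this extension of scalars, and if $L$ is simple then $M$ is simple with centroid $F$. Apply Theorems \ref{t:simple}, \ref{t:centre} and \ref{t:levi}.
\end{proof}

Finally, the size of an $A$-algebra is controlled by that of its nil subalgebras.

\begin{propo}\label{p:bound}
If the nil subalgebras of an $A$-algebra $L$ over $F$ have dimension at most $u$, then $\dim L\leq u+9u^2$.
\end{propo}
\begin{proof}
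Let $N$ be the nilradical, which is abelian and nil. Let the $M_i/N$ be the minimal ideals of $L/N$ inside $Z_L(N)/N$. None is abelian, for otherwise $M_i$ would be nilpotent. By Lemma \ref{l:minimal} and Theorem \ref{t:centre}, $M_i=N\oplus S_i$, where $S_i=M_i^2\cong S(K_i)$ is an ideal of $L$. Put $E=N\oplus\bigoplus S_i$. The ideal $Z_L(E)$ lies between $N$ and $Z_L(N)$ and contains no $M_i$, so it equals $N$. Thus $L/N$ embeds in $gl(E)$. If $e_i\in S_i$ corresponds to $e$, then $N+\sum K_ie_i$ is a nil subalgebra, so $\dim E\leq3u$.
\end{proof}

\section{Residually finite varieties}

Let $\Phi$ be a finite commutative ring with identity. A Lie algebra over $\Phi$ is {\em residually finite} if its ideals of finite index have zero intersection, and a variety is residually finite if all of its members are. An algebra is {\em monolithic} if the intersection of its non-zero ideals, its {\em monolith}, is non-zero. Every algebra is a subdirect product of monolithic factor algebras.

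\begin{propo}\label{p:mon}
Let $\mathcal V$ be a variety of Lie algebras over $\Phi$ whose nilpotent members are abelian. Then the finite monolithic members of $\mathcal V$ have bounded order.
\end{propo}
\begin{proof}
The largest class two quotient of the free algebra of $\mathcal V$ on $x,y$ is abelian. So $\mathcal V$ has an identity expressing $[x,y]$ as a combination of products of length at least three. Let $x$ range over an abelian subalgebra normalised by $y$. Products involving $x$ twice vanish, so $\ad y$ satisfies a fixed polynomial $t-t^2g(t)\in\Phi[t]$ on this subalgebra. This polynomial is non-zero modulo each maximal ideal of $\Phi$, so the ring $\Phi[t]/(t-t^2g(t))$ is finite. Hence there are integers $0<a<b$, depending only on $\mathcal V$, such that
\begin{equation}\label{e:ab}
(\ad y)^a=(\ad y)^b\ \hbox{ on each abelian subalgebra normalised by }y.
\end{equation}

Let $L\in\mathcal V$ be finite with monolith $W$, and put $N=Z_L(W)$. Some maximal ideal $\mathfrak m$ of $\Phi$ annihilates $W$, so $L/N$ is an $A$-algebra over the field $F=\Phi/\mathfrak m$. If $W$ is non-abelian then $N=0$, and $W\cong S(K)$ by Lemma \ref{l:minimal}. Applying (\ref{e:ab}) to the action of $Kh$ on $Ke$ gives $|K|\leq b$. As $L$ acts faithfully on $W$, its order is bounded.

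So let $W$ be abelian. It is a faithful irreducible $L/N$-module, and its endomorphism ring $C$ is a finite field. Let $U$ be a nil subalgebra of $L/N$, and choose $m$ with $p^m\geq\dim L/N$. Since $U$ is abelian, $y\mapsto(\ad y|_W)^{p^m}$ is an additive map $U\to C$. It is injective by Lemma \ref{l:basic}(ii), and its values are roots of $t^b-t^a$. Thus $|U|\leq b$, and Proposition \ref{p:bound} gives $\dim L/N\leq d$, where $d=b+9b^2$.

As $W\subseteq Z(N)$, Theorem \ref{t:centre} shows that the ideal $N^2$ does not contain $W$. So $N$ is abelian, and is an $L/N$-module. Let $R$ be the unital associative $\Phi$-algebra generated by the action of $L$ on $N$. It is spanned by ordered monomials in at most $d$ operators, and by (\ref{e:ab}) the exponents can be taken to be less than $b$. Hence $|R|\leq|\Phi|^{b^d}$. The $R$-module $N$ has a unique minimal submodule, so its dual $\Hom(N,\mathbb Q/\mathbb Z)$ has a unique maximal submodule and is cyclic. Therefore $|N|\leq|R|$, and $|L|$ is bounded.
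\end{proof}

\begin{theor}\label{t:var}
Let $\mathcal V$ be a variety of Lie algebras over a finite commutative ring $\Phi$. Then the following are equivalent:
\begin{itemize}
\item[(i)] $\mathcal V$ is residually finite;
\item[(ii)] $\mathcal V$ is generated by its finite members, and its nilpotent members are abelian;
\item[(iii)] $\mathcal V$ is generated by a finite $A$-algebra.
\end{itemize}
\end{theor}
\begin{proof}
(i)$\Rightarrow$(ii). The first assertion is clear. The second is the usual central product argument. If $\mathcal V$ has a non-abelian nilpotent member, it has a member $H$ of class two, with $z=[x,y]\neq0$, say. Form the direct sum of infinitely many copies $H_i$ of $H$, and factor out the span of the central elements $z_i-z_j$. The common image of the $z_i$ is non-zero. But in any finite quotient $x_i=x_j$ for some $i\neq j$, and then $z_i=[x_i,y_i]=[x_j,y_i]=0$. This contradicts (i).

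(ii)$\Rightarrow$(iii). By Proposition \ref{p:mon}, $\mathcal V$ has only finitely many finite monolithic members up to isomorphism. Their direct sum is a finite $A$-algebra generating $\mathcal V$.

(iii)$\Rightarrow$(i). Each finitely generated member of $\mathcal V$ is a factor algebra of a subalgebra of a finite direct power of the generator, and so is a finite $A$-algebra, by Lemma \ref{l:basic}(i). Thus $\mathcal V$ is locally finite and Proposition \ref{p:mon} applies. By Quackenbush's theorem \cite{qua}, a locally finite variety with only finitely many finite subdirectly irreducible (that is, monolithic) members has no infinite one. So every member of $\mathcal V$ is a subdirect product of finite algebras.
\end{proof}

The following consequence completes the proof of Theorem \ref{t:main}.

\begin{coro}
A variety of Lie rings is residually finite if and only if it is generated by a finite $A$-ring.
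\end{coro}
\begin{proof}
A variety satisfying no identity $mx=0$ with $m>0$ contains all abelian Lie rings, including $\mathbb Q$. It is then neither residually finite nor generated by a finite ring. Any other variety is a variety of algebras over some $\mathbb Z/m\mathbb Z$, and Theorem \ref{t:var} applies.
\end{proof}

\end{document}
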